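\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\first}{\mathrm{first}}
\newcommand{\last}{\mathrm{last}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Scheduling with Precedences using LP Hierarchies:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A basic scheduling problem asks for a shortest schedule of $n$ unit jobs with \textit{precedence constraints} on $m$ identical machines. Garg proved that, for fixed $m$ and $\epsilon$, the time-indexed LP has integrality gap at most $1+\epsilon$ after $\log^{O(m^2/\epsilon^2)}n$ rounds of the Sherali-Adams hierarchy.

We give a short, self-contained proof of this theorem, in which $O(m^3\epsilon^{-2}\log^3 n)$ rounds suffice. The hierarchy serves only to give each job a deadline, and the schedule comes from a single earliest-deadline-first pass. The analysis extends the classical argument for two machines.
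\end{abstract}

\section{Introduction}

Consider $n$ jobs of unit length, $m$ identical machines and a strict partial order $\prec$ on the jobs. A schedule places at most $m$ jobs in each time slot, and places $p$ in an earlier slot than $j$ whenever $p\prec j$. We then call $p$ a \textit{predecessor} of $j$, and $j$ a \textit{successor} of $p$. The aim is to minimize the number of slots, called the makespan. We write $\OPT$ for the minimum.

Graham's list scheduling \cite{Gra66} is a $(2-1/m)$-approximation. When $m$ is part of the input, no constant below $2$ is achievable under a variant of the Unique Games conjecture \cite{Sve10}. Two machines can be scheduled optimally in polynomial time \cite{CG72,GJ76}, and one round of a hierarchy already makes the time-indexed LP exact in that case, by an argument of Svensson presented in \cite{Rot13}.

For any fixed $m$, Levey and Rothvoss \cite{LR16} showed that $(\log n)^{O((m^2/\epsilon^2)\log\log n)}$ rounds of the Sherali-Adams hierarchy \cite{SA90} reduce the integrality gap to $1+\epsilon$. Garg \cite{Gar18} lowered the number of rounds to $\log^{O(m^2/\epsilon^2)}n$, which gave the first quasi-polynomial time approximation scheme.

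Later algorithms dispensed with the LP. Li \cite{Li21} reached running time $n^{O_{m,\epsilon}((\log\log n)^3)}$ by guessing features of an optimal schedule. Das and Wiese \cite{DW22} gave the simplest approximation scheme that we know of, also by guessing. Two recent preprints give exact polynomial time algorithms, one by OpenAI \cite{OAI26} for $m=3$ and one by Jansen \cite{Jan26} for every fixed $m$. Both use dynamic programming over sets of jobs with short descriptions, and rest on a substantial structure theorem. These four algorithms do not round the LP, and as far as we know Garg's bound on the number of rounds has remained the best one.

\subsection{Our Result}

For an integer horizon $T\ge 1$, the time-indexed LP has a variable $y_{jt}$ for the event that job $j$ runs in slot $t$:
\begin{equation}\label{lp}
\begin{aligned}
\sum_{t=1}^T y_{jt}&=1 &&\forall j\in[n],\\
\sum_{j=1}^n y_{jt}&\le m &&\forall t\in[T],\\
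\sum_{t'<t}y_{pt'}&\ge\sum_{t'\le t}y_{jt'} &&\forall t\in[T],\ \forall p\prec j,\\
0\le y_{jt}&\le 1 &&\forall j\in[n],\ \forall t\in[T].
\end{aligned}
\end{equation}
The integrality gap of a lift of this LP is the worst ratio of $\OPT$ to the least $T$ for which the lift is feasible.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $0<\epsilon\le1$. For some $r=O(m^3\epsilon^{-2}\log^3n)$, the $r$-round Sherali-Adams lift of LP \eqref{lp} has integrality gap at most $1+\epsilon$. A schedule of makespan at most $(1+\epsilon)\OPT$ can be computed in time $n^{O(r)}$.
\end{theorem}

Additional rounds can only tighten the relaxation, so this implies both parts of the main theorem of \cite{Gar18}. Our contribution is the proof, together with an exponent of $\log n$ that no longer depends on $m$ or $\epsilon$. The running time does not compete with those of \cite{Li21,OAI26,Jan26}.

\subsection{Overview of Our Algorithm}

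\paragraph{Previous approach.}
The schemes in \cite{LR16,Gar18,Li21,DW22} follow a common plan. They attach jobs to the levels of a laminar family of intervals, and use conditioning or guessing to shorten the chains in the top levels. They give up some middle levels, schedule the bottom jobs, and fit the top jobs into the remaining holes. One then has to pay for the middle levels, design time windows for the top jobs, show that these windows leave enough room, and repair the precedences among top jobs. Das and Wiese streamline these steps, but still need chain shortening, a shifting argument over the levels, and a separate analysis of the top jobs and their windows.

\paragraph{Our approach.}
We need none of these steps. Our starting point is the two-machine argument \cite{CG72,GJ76}, in Svensson's LP form \cite{Rot13}. Take the last slot in the support of a job as its deadline, and schedule greedily by deadline. Suppose that $b$ is the first deadline missed, and look at the last slot $t\le b$ that is not filled with jobs due by $b$. Every job due by $b$ that remains after slot $t$ has a predecessor in slot $t$. On two machines this predecessor is a single job $p$. Conditioning $p$ to run at its deadline forces all those jobs into $[t+1,b]$, where they do not fit.

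With more machines there may be $m-1$ such predecessors, and conditioning one of them to be late may pull the others earlier. Our remedy is to condition \textit{in advance}, for as long as some job can push many of its successors past some point of a coarse grid. The capacity constraints make this process stop quickly. Once it has stopped, the successors of each job $p$ are, with few exceptions, already about as late as conditioning on $p$ would force them to be. This holds for all $p$ in the same LP solution, so a union bound over the $m-1$ predecessors rescues the two-machine argument. The error must be small on the scale of $[t,b]$, so we repeat the process in every interval of a binary laminar family.

Several ingredients come from Levey and Rothvoss \cite{LR16}: the laminar family with independent conditioning in disjoint intervals, conditioning on a job with many successors and measuring progress by capacity, and giving each leftover job a slot of its own. Our grid resembles the rounded windows of Li \cite{Li21}. Earliest-deadline-first is applied to the top jobs in \cite{LR16,Gar18,DW22}, whereas we apply it once to the whole instance.

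\section{Preliminaries on the Sherali-Adams Hierarchy}

Let $e$ and $f$ range over the job-slot pairs. An \textit{$s$-round solution} consists of a number $y_S$ for every set $S$ of at most $s+1$ pairs, with $y_\emptyset=1$, subject to the following conditions. For each inequality $\alpha^\top y\le\beta$ of \eqref{lp} (an equation counts as two) and all sets $A,B$ with $|A|+|B|\le s$, expand
\[
(\beta-\alpha^\top y)\prod_{e\in A}y_e\prod_{e\in B}(1-y_e)\ \ge\ 0,
\]
and replace each monomial by $y_S$, where $S$ is its set of variables. The resulting linear inequality must hold. The numbers $y_e:=y_{\{e\}}$ then satisfy \eqref{lp}, and every schedule of makespan at most $T$ gives an $s$-round solution.

\paragraph{Conditioning.}
If $s\ge1$ and $y_e>0$, \textit{conditioning on $e$} replaces $y$ by $z$, where $z_S=y_{S\cup\{e\}}/y_e$ for $|S|\le s$. This is an $(s-1)$-round solution, since its inequality for $(A,B)$ is the inequality of $y$ for $(A\cup\{e\},B)$ divided by $y_e$. Clearly $z_e=1$.

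Let $\first_y(j)$ and $\last_y(j)$ be the smallest and the largest $t$ with $y_{jt}>0$. We use three standard facts about them.

\begin{observation}\label{obs:lp}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item Conditioning never decreases $\first(j)$ and never increases $\last(j)$.
\item If $p\prec j$, then $\first_y(p)<\first_y(j)$ and $\last_y(p)<\last_y(j)$.
\item For integers $0\le g\le b\le T$, at most $m(b-g)$ jobs have $\first_y(j)>g$ and $\last_y(j)\le b$.
\end{enumerate}
\end{observation}
\begin{proof}
Multiplying $0\le y_e\le1$ by $y_f$ gives $0\le y_{\{e,f\}}\le y_f$. So a variable that is zero stays zero, which proves (a). For (b), apply the third constraint of \eqref{lp} with $t=\first_y(j)$ and with $t=\last_y(j)$. For (c), sum the second constraint over $t=g+1,\dots,b$.
\end{proof}

\section{Algorithm}

Fix the parameters
\[
h=\lceil\log_2(n+1)\rceil,\qquad K=\lceil 4mh/\epsilon\rceil,\qquad r=mK^2h=O(m^3\epsilon^{-2}\log^3n).
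\]
We will prove the following rounding statement.

\begin{theorem}\label{thm:round}
Given an $r$-round solution for a horizon $T\le n$, the algorithm below finds a schedule of makespan at most $(1+\epsilon)T$ in time $n^{O(r)}$.
\end{theorem}

Theorem~\ref{thm:main} follows at once. The least $T$ for which the lift is feasible satisfies $T\le\OPT\le n$. We find it, together with a solution, by solving at most $n$ linear programs of size $n^{O(r)}$.

\paragraph{Laminar Family.}
All intervals are sets of consecutive integers. The root of the family is $[0,T]$. A member $I=[u,v]$ with $u<v$ is called \textit{inner}. It has \textit{midpoint} $w=\lfloor(u+v)/2\rfloor$ and children $[u,w]$ and $[w+1,v]$. Since $T+1\le2^h$, the inner intervals occupy at most $h$ levels, and hence
\begin{equation}\label{eq:total}
\sum_{I\text{ inner}}|I|\ \le\ h(T+1)\ \le\ 2hT.
\end{equation}
For $0\le a<b\le T$, let $I(a,b)$ be the smallest member containing $a$ and $b$. It is inner, and its midpoint satisfies $a\le w<b$.

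\paragraph{Grids.}
For an inner interval $I=[u,v]$, put $\lambda_I=|I|/K$ and
\[
G_I=\{u,\ u+\lceil\lambda_I\rceil,\ u+2\lceil\lambda_I\rceil,\ \dots\}\cap I .
\]
Then $|G_I|\le K$. For every $t\in I$ there is $g\in G_I$ with $0\le t-g\le\lceil\lambda_I\rceil-1<\lambda_I$.

\paragraph{Algorithm.}
The first step computes a deadline $d(j)$ for each job, and the second builds the schedule.

\begin{enumerate}
\item \textbf{Step 1: Assigning deadlines.}

Call \textsc{Assign}$([0,T],[n],y)$ with the given solution $y$. The procedure \textsc{Assign}$(I,J,y)$ is as follows. If $I=[b,b]$, set $d(j)=b$ for all $j\in J$ and return. Otherwise let $w$ be the midpoint of $I$.
\begin{enumerate}[label=(\roman*)]
\item While there are $g\in G_I$ and $p\in J$ such that
\[
\last_y(p)\ge g\quad\text{and}\quad\bigl|\{j\in J:\ p\prec j,\ \first_y(j)\le g\}\bigr|>\lambda_I,
\]
condition $y$ on the pair $(p,\last_y(p))$.
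\item Send the jobs $j\in J$ with $\last_y(j)\le w$ to the left child of $I$, and the other jobs of $J$ to the right child. Call \textsc{Assign} on both children, each with the jobs sent to it (possibly none) and its own copy of the current $y$.
\end{enumerate}

\item \textbf{Step 2: Earliest deadline first.}

Start with no slots, and run phases $t=1,\dots,T$. A job is \textit{available} in phase $t$ if it was not scheduled in an earlier phase, but all its predecessors were.
\begin{enumerate}[label=(\roman*)]
\item Append one slot, the \textit{regular slot} of phase $t$. Put in it $m$ available jobs with the smallest deadlines, or all available jobs if there are fewer than $m$.
\item Call the jobs with deadline $t$ that are still unscheduled \textit{late}. Append one extra slot for each of them, in an order consistent with $\prec$.
\end{enumerate}
\end{enumerate}

\section{Analysis}

We check first that $r$ rounds are enough to carry out Step 1, and then that at most $\epsilon T$ jobs are late.

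Write $J_I$ for the set of jobs passed to the call on $I$. Write $y^I$ for the solution of that call when its loop ends, or for the solution it receives if $I$ is a single point. Three facts are immediate from the procedure and Observation~\ref{obs:lp}(a):
\begin{itemize}[nosep]
\item $J_I$ is the set of jobs whose deadline lies in $I$.
\item If $I'\subseteq I$, then $y^{I'}$ arises from $y^I$ by zero or more conditionings.
\item Throughout the call on $I=[u,v]$, every $j\in J_I$ has $\last_y(j)\le v$.
\end{itemize}

\subsection{Bounding the number of rounds}

\begin{lemma}\label{lem:rounds}
The loop in a call on an inner interval $I=[u,v]$ conditions fewer than $mK^2$ times.
\end{lemma}
\begin{proof}
Fix $g\in G_I$ and consider the set $\{j\in J_I:\first_y(j)>g\}$. By Observation~\ref{obs:lp}(a) and (c), it never loses a job and has size at most $m(v-g)\le mK\lambda_I$. After an iteration that uses $g$ and $p$ we have $\first_y(p)\ge g$, so by Observation~\ref{obs:lp}(b) all successors of $p$ in $J_I$ belong to the set. More than $\lambda_I$ of them are new. Each of the at most $K$ grid points is therefore used fewer than $mK$ times.
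\end{proof}

A path from the root contains at most $h$ inner intervals, and sibling calls work on separate copies. Every solution that arises has thus been conditioned fewer than $mK^2h=r$ times, and we never run out of rounds. There are $O(n)$ calls, and each number computed is a ratio of two entries of the given solution. So the algorithm takes time $n^{O(r)}$.

\subsection{Bounding the number of late jobs}

Let $D_b=\{j:d(j)\le b\}$. The next lemma relates the deadlines to the LP solutions.

\begin{lemma}\label{lem:deadlines}
\leavevmode
\begin{enumerate}[label=(\alph*),nosep]
\item If $p\prec j$, then $d(p)\le d(j)$.
\item If $0\le b\le T$ and $j\in D_b$, then $\last_{y^{[b,b]}}(j)\le b$. In particular $|D_b|\le mb$.
\item If $j\in J_I$, $a\in I$ and $a<d(j)$, then $\last_{y^I}(j)>a$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $d(j)<d(p)$, then the call on $I(d(j),d(p))$ sent $j$ left and $p$ right. This contradicts Observation~\ref{obs:lp}(b).

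(b) If $d(j)=b$, this is the third fact above. If $d(j)<b$, then the call on $I'=I(d(j),b)$ sent $j$ left, so $\last_{y^{[b,b]}}(j)\le\last_{y^{I'}}(j)<b$. The bound on $|D_b|$ is Observation~\ref{obs:lp}(c) with $g=0$.

(c) The call on $I'=I(a,d(j))\subseteq I$ sent $j$ right, so $\last_{y^I}(j)\ge\last_{y^{I'}}(j)>a$.
\end{proof}

By (b), no job has deadline $0$, so all of $D_t$ is scheduled by the end of phase $t$. By (a), the predecessors of a job that is late in phase $t$ lie in $D_t$, and so they get earlier slots than it does. Step 2 therefore produces a feasible schedule of all the jobs, with $T$ regular slots and one extra slot per late job.

The main lemma is the following.

\begin{lemma}\label{lem:block}
For each $b\in[T]$ there is $t\in[b]$ such that at most $2m\,|I(t-1,b)|/K$ jobs are late in phases $t,\dots,b$.
\end{lemma}

We derive Theorem~\ref{thm:round} from it before giving its proof.

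\begin{proof}[Proof of Theorem~\ref{thm:round}]
Apply Lemma~\ref{lem:block} with $b=T$, then with $t-1$ in place of $b$, and so on until $0$ is reached. This partitions the phases into blocks $[t,b]$. The midpoint of $I(t-1,b)$ lies in $[t-1,b-1]$, and these ranges are disjoint. Different blocks thus have different inner intervals $I(t-1,b)$. By \eqref{eq:total}, the number of late jobs is at most
\[
\frac{2m}{K}\sum_{I\text{ inner}}|I|\ \le\ \frac{4mhT}{K}\ \le\ \epsilon T .\qedhere
\]
\end{proof}

To prove Lemma~\ref{lem:block}, we use the stopping rule of Step 1 to count the successors of a small set of jobs.

\begin{lemma}\label{lem:succ}
Let $1\le t\le b\le T$ and $I=I(t-1,b)$. Let $Q$ be a set of at most $m$ jobs with deadlines in $[t,b]$. Then at most $m(b-t)+2m\lambda_I$ jobs of $D_b$ have a predecessor in $Q$.
\end{lemma}
\begin{proof}
Let $X$ be the set of these jobs. By Lemma~\ref{lem:deadlines}(a) their deadlines also lie in $[t,b]\subseteq I$, so $Q\cup X\subseteq J_I$. Choose $g\in G_I$ with $0\le t-g<\lambda_I$.

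Each $p\in Q$ has $\last_{y^I}(p)\ge t\ge g$, by Lemma~\ref{lem:deadlines}(c) with $a=t-1$. Since the loop for $I$ stopped at $y^I$, at most $\lambda_I$ successors $j\in J_I$ of $p$ have $\first_{y^I}(j)\le g$. Hence all but at most $m\lambda_I$ jobs of $X$ have $\first_{y^I}(j)>g$.

Now pass to $y^{[b,b]}$, which arises from $y^I$ by conditioning. There these jobs still have $\first(j)>g$, and they have $\last(j)\le b$ by Lemma~\ref{lem:deadlines}(b). Observation~\ref{obs:lp}(c) gives
\[
|X|\ \le\ m(b-g)+m\lambda_I\ \le\ m(b-t)+2m\lambda_I.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Call a phase \textit{full} if its regular slot contains $m$ jobs of $D_b$. If phases $1,\dots,b$ are all full, then their regular slots contain all of $D_b$, because $|D_b|\le mb$. No job is late in these phases, and $t=1$ works.

Otherwise, let $t\le b$ be the last phase that is not full, and let $L$ be the number of jobs late in phases $t,\dots,b$. Let $Q$ be the set of jobs of $D_b$ in the regular slot of phase $t$. Their deadlines lie in $[t,b]$, since $D_{t-1}$ was finished earlier. The slot favours small deadlines and $|Q|<m$, so $Q$ contains every job of $D_b$ that is available in phase $t$.

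The jobs of $D_b$ scheduled after this slot are the $m(b-t)$ jobs in the regular slots of phases $t+1,\dots,b$ and the $L$ late jobs. Let $j$ be any of them. Among the jobs $p\preceq j$ that are unscheduled at the start of phase $t$, choose a minimal one. It is available in phase $t$, and it lies in $D_b$ by Lemma~\ref{lem:deadlines}(a). So $p\in Q$, and $p\prec j$ because $j\notin Q$. Lemma~\ref{lem:succ} now gives
\[
m(b-t)+L\ \le\ m(b-t)+2m\,|I(t-1,b)|/K ,
\]
which is the required bound on $L$.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that $O(m^3\epsilon^{-2}\log^3n)$ rounds of Sherali-Adams bring the integrality gap down to $1+\epsilon$. All three logarithmic factors come from the height of the laminar family. One counts the calls along a path, and two enter through $K^2$ because errors add up over the levels.

We do not settle Mathieu's question (see \cite{LR16}) of whether a number of rounds depending only on $m$ and $\epsilon$ is enough. In view of the exact algorithms of \cite{OAI26,Jan26}, one may also ask whether, for fixed $m\ge3$, a small number of rounds closes the gap completely.

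{\small
\begin{thebibliography}{OAI26}

\bibitem[CG72]{CG72}
E.~G. Coffman, Jr. and R.~L. Graham.
Optimal scheduling for two-processor systems.
\textit{Acta Informatica}, 1:200--213, 1972.

\bibitem[DW22]{DW22}
S.~Das and A.~Wiese.
A simpler QPTAS for scheduling jobs with precedence constraints.
In \textit{ESA}, 2022. arXiv:2501.09091.

\bibitem[Gar18]{Gar18}
S.~Garg.
Quasi-PTAS for scheduling with precedences using LP hierarchies.
In \textit{ICALP}, 2018. arXiv:1708.04369.

\bibitem[GJ76]{GJ76}
M.~R. Garey and D.~S. Johnson.
Scheduling tasks with nonuniform deadlines on two processors.
\textit{Journal of the ACM}, 23(3):461--467, 1976.

\bibitem[Gra66]{Gra66}
R.~L. Graham.
Bounds for certain multiprocessing anomalies.
\textit{Bell System Technical Journal}, 45(9):1563--1581, 1966.

\bibitem[Jan26]{Jan26}
K.~Jansen.
Precedence constraint scheduling on a fixed number of machines.
arXiv:2611.09392, 2026.

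\bibitem[Li21]{Li21}
S.~Li.
Towards PTAS for precedence constrained scheduling via combinatorial algorithms.
In \textit{SODA}, 2021. arXiv:2004.01231.

\bibitem[LR16]{LR16}
E.~Levey and T.~Rothvoss.
A $(1+\epsilon)$-approximation for makespan scheduling with precedence constraints using LP hierarchies.
In \textit{STOC}, 2016. arXiv:1509.07808.

\bibitem[OAI26]{OAI26}
OpenAI.
A polynomial-time algorithm for three-machine unit-job scheduling.
Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem[Rot13]{Rot13}
T.~Rothvoss.
The Lasserre hierarchy in approximation algorithms.
Lecture notes for the MAPSP tutorial, 2013.

\bibitem[SA90]{SA90}
H.~D. Sherali and W.~P. Adams.
A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems.
\textit{SIAM Journal on Discrete Mathematics}, 3(3):411--430, 1990.

\bibitem[Sve10]{Sve10}
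O.~Svensson.
Conditional hardness of precedence constrained scheduling on identical machines.
In \textit{STOC}, 2010.

\end{thebibliography}
}

\end{document}
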